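\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\frkJ}{\mathfrak J}
\newcommand{\frko}{\mathfrak o}
\newcommand{\calm}{\mathcal M}
\newcommand{\calg}{\mathcal G}
\newcommand{\bfe}{\mathbf e}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Nm}{\mathrm{Nm}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Twisted Koecher-Maass series for $E_{7,3}$]{A short proof of the formulas for the twisted Koecher-Maass series of the Ikeda type lift for $E_{7,3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

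\begin{abstract}
We derive the formulas of Katsurada and Kim for the two twisted Koecher-Maass series of the Ikeda type lift for $E_{7,3}$ from one recursion for a $p$-adic integral. No explicit formula for the Siegel series or for the local densities is used. The formula of the first kind is obtained for every primitive character.
\end{abstract}

\maketitle

\section{Introduction}

Let $\frkJ(\ZZ)_{>0}$ be the set of positive definite integral elements of the exceptional Jordan algebra, and let $\calm'$ be the group scheme of linear maps preserving its determinant. (Section \ref{sec.jordan} contains the definitions.) Write $\calm'(N;\ZZ)$ for the kernel of $\calm'(\ZZ)\to\calm'(\ZZ/N\ZZ)$. A cusp form $F$ of level one on the exceptional domain, with Fourier coefficients $a_F(T)$, and a Dirichlet character $\chi$ mod $N$ give rise to the twisted Koecher-Maass series of the first and the second kind,
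\begin{align*}
K^{(1)}(s,F,\chi)&=\sum_{T\in \frkJ(\ZZ)_{>0}/\calm'(N;\ZZ)}\frac{\chi(\Tr\, T)a_F(T)}{\epsilon_N(T)(\det T)^s},\\
K^{(2)}(s,F,\chi)&=\sum_{T\in \frkJ(\ZZ)_{>0}/\calm'(\ZZ)}\frac{\chi(\det T)a_F(T)}{\epsilon(T)(\det T)^s}.
\end{align*}
Here $\epsilon_N(T)$ and $\epsilon(T)$ are the orders of the stabilizers of $T$ in $\calm'(N;\ZZ)$ and $\calm'(\ZZ)$.

Let $k\ge 10$, let $f\in S_{2k-8}(SL_2(\ZZ))$ be a normalized Hecke eigenform, and let $F_f$ be its Ikeda type lift of weight $2k$, due to Kim and Yamauchi \cite{K-Y}. Our purpose is to give a short proof of the following two formulas of Katsurada and Kim \cite[Theorems 1.1 and 1.2]{K-K}. Put
\[c=\frac{5!\,7!\,11!}{(2\pi)^{28}},\qquad \gamma_p=(1-p^{-2})(1-p^{-6})(1-p^{-8})(1-p^{-12}),\qquad d_N=N^{64}\prod_{p\mid N}\gamma_p.\]

\begin{theorem}\label{th.second}
For every Dirichlet character $\chi$,
\[K^{(2)}(s,F_f,\chi)=c\,\zeta(2)\zeta(6)\zeta(8)\zeta(12)\prod_{i=1}^3L(s-k-9/2+4i-3,\pi_f,\chi).\]
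\end{theorem}

\begin{theorem}\label{th.first}
For every primitive Dirichlet character $\chi$ mod $N$,
\begin{align*}
K^{(1)}(s,F_f,\chi)&=c\,\zeta(2)\zeta(6)\zeta(8)\zeta(12)\,d_N\\
&\quad\times\sum_{\psi^3=\chi}J(\bar\psi,\bar\psi,\bar\psi)\prod_{i=1}^3L(s-k-9/2+4i-3,\pi_f,\psi),
\end{align*}
where $\psi$ runs over characters mod $N$. In particular, the series vanishes if $\chi(u_0)\ne1$ for some cube root of unity $u_0$ mod $N$. The Jacobi sums are given by $J(\bar\psi,\bar\psi,\bar\psi)=W(\bar\psi)^3/W(\bar\chi)$.
\end{theorem}

\begin{remark}
In \cite{K-K} the characters $\psi$ are written as $\widetilde\chi\eta$, where $\widetilde\chi^3=\chi$ and $\eta^3=1$. It is assumed there that $\chi$ is not quadratic and, for the expression by Gauss sums, that $N$ is odd. We need neither assumption. In the July 2022 version of \cite[Theorem 1.2]{K-K} the $L$-functions are printed with the twist $\overline{\widetilde\chi\eta}$. That bar is a misprint: the last theorem of \cite[Section 4]{K-K} gives the twist $\widetilde\chi\eta$, as above.
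\end{remark}

For Siegel modular forms, the series of the first kind was studied by Choie and Kohnen \cite{C-K}. Explicit formulas for the Duke-Imamoglu-Ikeda lift are due to Ibukiyama and Katsurada \cite{I-K} and, with twists, to Katsurada \cite{Kat}. For recent computations of the Hermitian local integrals, see \cite{Hi}. The only earlier proof of the two theorems that we know is that of \cite{K-K}. There Theorem \ref{th.second} is proved by summing an eight-term formula for the Siegel series against the explicit local densities of \cite{K-K-Y}, and simplifying the resulting rational functions. Theorem \ref{th.first} needs a separate calculation, with numbers of solutions of quadratic congruences and Jacobi sums on $2\times2$ Hermitian matrices.

We keep the two global reductions of \cite{K-K}, namely the passage to an Euler product by the mass formula and the passage to a character sum over $\calm'(\ZZ/N\ZZ)$. Both local calculations are replaced by consequences of one recursion, Proposition \ref{prop.recursion}. For the first kind, it evaluates a Gauss sum. For the second kind, it gives a bound for the degree of a polynomial. The degree of the Siegel series gives a bound in the opposite direction, and the two bounds force the Euler factor to split as a product. This last step (Theorem \ref{th.local}), an argument of Wiener-Hopf type, is the main new point.

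The recursion is a $p$-adic version of the classical induction for the gamma integral of a symmetric cone (cf. \cite[Chapter VII]{F-K}), and it reflects the local functional equation of a prehomogeneous vector space. Ikeda \cite{Ik} applied such functional equations to Siegel series, in order to prove their symmetry. From the literature we take standard facts on $\frkJ$ and $\calm'$, the mass formula, and the two properties of the Siegel series which are needed to define $F_f$. All of these are also inputs of \cite{K-K}. No result proved in \cite{K-K} is used.

The plan is the following. Section \ref{sec.jordan} collects the facts on the Jordan algebra, and Section \ref{sec.fourier} proves the recursion. Section \ref{sec.first} reduces the first kind to the second kind. Section \ref{sec.second} determines the Euler factors of $K^{(2)}(s,F_f,\chi)$, and Section \ref{sec.proof} deduces the theorems.

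\smallskip

\noindent{\bf Notation.} We put $\bfe(x)=\exp(2\pi\sqrt{-1}x)$. The character $\bfe_p$ of $\QQ_p/\ZZ_p$ agrees with $\bfe$ on $\ZZ[1/p]$, and $|y|=p^{-\ord_p(y)}$ for $y\in\QQ_p$. Haar measures give volume $1$ to $\ZZ_p$ and to the other lattices over which we integrate. The symbol $\bot$ denotes a block diagonal sum. For a character $\psi$ mod $N$, extended by zero to non-units, put
\[W(\psi)=\sum_{a}\psi(a)\bfe(a/N),\qquad J(\psi,\psi,\psi)=\sum_{a_1+a_2+a_3=1}\psi(a_1a_2a_3),\]
with all variables in $\ZZ/N\ZZ$. Identities of Dirichlet series are proved coefficient by coefficient.

\section{The exceptional Jordan algebra}\label{sec.jordan}

Let $\frko$ be the ring of integral Cayley numbers, with norm $\Nm(x)=x\bar x$ and bilinear form $\langle x,y\rangle=x\bar y+y\bar x$ (see \cite[Section 2]{K-Y}). The norm is multiplicative, and $\langle xy,z\rangle=\langle y,\bar xz\rangle=\langle x,z\bar y\rangle$. Since $\frko$ is the $E_8$ lattice, $\frko_p=\frko\otimes\ZZ_p$ has coordinates in which
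\begin{equation}\label{eq.split}
\Nm(\xi)=\xi_1\xi_2+\xi_3\xi_4+\xi_5\xi_6+\xi_7\xi_8 .
\end{equation}

For $r=1,2,3$, let $\frkJ_r(\ZZ)$ be the lattice of Hermitian $r\times r$ matrices over $\frko$. Put $\frkJ_r(R)=\frkJ_r(\ZZ)\otimes R$ and $\frkJ=\frkJ_3$; the rank of $\frkJ$ is $27$. The inner product is $(T,Y)=\frac12\Tr(TY+YT)$. On $\frkJ_1(R)=R$ the determinant is the identity map. For $r=2,3$ it is given by
\begin{equation}\label{eq.det}
\det T=a\det B-Q_B(w),\qquad T=\begin{pmatrix}B&w\\ {}^t\bar w&a\end{pmatrix},\quad B\in\frkJ_{r-1}(R).
\end{equation}
Here $Q_B(w)=\Nm(w)$ if $r=2$, while for $r=3$
\[Q_B(w)=a_2\Nm(w_1)+a_1\Nm(w_2)-\langle zw_2,w_1\rangle,\qquad B=\begin{pmatrix}a_1&z\\ \bar z&a_2\end{pmatrix},\quad w=\begin{pmatrix}w_1\\ w_2\end{pmatrix}.\]
If $a$ is invertible, expansion of the right-hand side shows that
\begin{equation}\label{eq.schur}
\det T=a\det(B-a^{-1}w\,{}^t\bar w).
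\end{equation}

Let $\calm(R)$ be the group of $g\in GL(\frkJ(R))$ which multiply the cubic form $\det$ by a unit $\nu(g)$, and let $\calm'$ be the kernel of $\nu$. Put
\[D_p(x)=(1-p^{-1}x)(1-p^{-5}x)(1-p^{-9}x),\qquad \delta_p=(1-p^{-5})(1-p^{-9})\gamma_p,\]
so that $(1-p^{-1})\delta_p=D_p(1)\gamma_p$. We use the following standard facts; see \cite[Section 3, in particular Lemmas 3.1 and 3.3]{K-K-Y}.

\begin{itemize}
\item[(F1)] Each $Y\in\frkJ(\QQ_p)$ is $\calm(\ZZ_p)$-equivalent to some $y_1\bot y_2\bot y_3$ with $|y_1|\le|y_2|\le|y_3|$. The $y_i$, called the elementary divisors of $Y$, are unique up to units. Two nonsingular elements with the same elementary divisors are $\calm(\ZZ_p)$-equivalent. If their determinants are also equal, they are $\calm'(\ZZ_p)$-equivalent.
\item[(F2)] The group $\calm(\ZZ_p)$ is stable under taking adjoints for $(\ ,\ )$, and $\nu$ maps it onto $\ZZ_p^\times$.
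\item[(F3)] The scheme $\calm'$ is smooth over $\ZZ_p$, and $\#\calm'(\ZZ/p^n\ZZ)=p^{78n}\delta_p$ for $n\geq1$. Over $\QQ$ it is simply connected of type $E_6$, and $\calm'(\RR)$ is not compact. Hence $\calm'(\ZZ)\to\calm'(\ZZ/N\ZZ)$ is onto, by strong approximation.
\end{itemize}
With $y_i$ as in (F1), define the integer $m(Y)\ge0$ by $p^{m(Y)}=\prod_i\max(1,|y_i|)$. This product of denominators depends only on $Y$ mod $\frkJ(\ZZ_p)$.

\section{Fourier transform of a character of the determinant}\label{sec.fourier}

Fix a prime $p$, possibly $2$, and put $L_r=\frkJ_r(\ZZ_p)$. We begin with a Gaussian integral.

\begin{lemma}\label{lem.gauss}
Let $r=2$ or $3$, let $B\in L_{r-1}$ be nonsingular, and let $\eta\in\QQ_p$ satisfy $|\eta|\ge1$. Then
\[\int_{\frko_p^{r-1}}\bfe_p\Bigl(\frac{\eta\, Q_B(w)}{\det B}\Bigr)dw=|\eta|^{-4(r-1)}|\det B|^4.\]
\end{lemma}

\begin{proof}
For $|\lambda|\ge1$ we have $\int_{\ZZ_p^2}\bfe_p(\lambda\xi_1\xi_2)d\xi_1d\xi_2=|\lambda|^{-1}$. Hence $\int_{\frko_p}\bfe_p(\lambda\Nm(\xi))d\xi=|\lambda|^{-4}$ by \eqref{eq.split}, which settles $r=2$.

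Let $r=3$. For $\xi\in\frko_p$, the substitution $w_2\mapsto w_2+\bar\xi w_1$ in $Q_B$ replaces $(a_1,z,a_2)$ by
\[(a_1,\ z-a_1\xi,\ a_2-\langle z,\xi\rangle+a_1\Nm(\xi)),\]
and $\det B$ is unchanged. Divide the last entry by the largest power of $p$ dividing $B$. Modulo $p$, the result is a nonzero polynomial of degree at most one in each $\xi_i$, so it has a nonzero value. We may therefore assume $B\in a_2L_2$. Then
\[\frac{Q_B(w)}{\det B}=\frac{\Nm(w_1-a_2^{-1}zw_2)}{a_2^{-1}\det B}+\frac{\Nm(w_2)}{a_2}.\]
The two denominators lie in $\ZZ_p$ and have product $\det B$. Translate $w_1$ and apply the case $r=2$ twice.
\end{proof}

Let $\omega$ be a quasi-character of $\QQ_p^\times$ with $\omega(p)$ in the open unit disc, and put $\omega(0)=0$. For $Y\in\frkJ_r(\QQ_p)$ define
\[I_r(\omega,Y)=\int_{L_r}\omega(\det T)\,\bfe_p((T,Y))\,dT,\qquad I_0=1.\]

\begin{proposition}\label{prop.recursion}
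Let $Y'\in\frkJ_{r-1}(\QQ_p)$ and $y\in\QQ_p$ with $|y|=p^n>1$. If $\omega$ is trivial on $1+p^n\ZZ_p$, then
\[I_r(\omega,Y'\bot y)=p^{-4(r-1)n}\,I_1(\omega,y)\,I_{r-1}(\omega|\cdot|^4,Y').\]
\end{proposition}

\begin{proof}
The case $r=1$ is trivial. For every $q\in\QQ_p$ we have
\[\int_{\ZZ_p}\omega(a-q)\bfe_p(ay)\,da=I_1(\omega,y)\int_{y+\ZZ_p}\bfe_p(\eta q)\,d\eta .\]
Indeed, for $q\in\ZZ_p$ both sides equal $I_1(\omega,y)\bfe_p(qy)$. For $q\notin\ZZ_p$ the right side is zero. So is the left side, since $a\mapsto a+p^{n-1}$ preserves $\omega(a-q)$ and multiplies $\bfe_p(ay)$ by $\bfe_p(p^{n-1}y)\ne1$.

Write $T$ as in \eqref{eq.det}, discard the null set $\det B=0$, and take $q=Q_B(w)/\det B$. Then $\omega(\det T)=\omega(\det B)\omega(a-q)$. Since $|\eta|=p^n$ on $y+\ZZ_p$, integration over $w$ by Lemma \ref{lem.gauss} gives
\[\iint\omega(\det T)\bfe_p(ay)\,da\,dw=p^{-4(r-1)n}I_1(\omega,y)\,\omega(\det B)|\det B|^4 .\]
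Multiply by $\bfe_p((B,Y'))$ and integrate over $B$.
\end{proof}

\begin{corollary}\label{cor.gauss-sum}
For every character $\psi$ mod $N=p^n>1$,
\[\sum_{T\in\frkJ(\ZZ/N\ZZ)}\psi(\det T)\,\bfe(\Tr(T)/N)=N^{12}W(\psi)^3.\]
\end{corollary}

\begin{proof}
Let $\omega=\psi$ on $\ZZ_p^\times$. The proposition, applied twice, gives
\[I_3(\omega,N^{-1}1_3)=N^{-12}\prod_{j=0}^2I_1(\omega|\cdot|^{4j},N^{-1}).\]
As $\omega(p)\to0$, the left side tends to $N^{-27}$ times our sum, and each $I_1$ tends to $W(\psi)/N$.
\end{proof}

For $\omega(a)=x^{\ord_p(a)}$ we write $I_r(x,Y)$ for $I_r(\omega,Y)$. It is a power series in $x$.

\begin{corollary}\label{cor.degree}
\begin{itemize}
\item[(1)] We have $D_p(x)I_3(x,0)=D_p(1)$. In particular, the elements of $L_3$ with unit determinant form a set of volume $D_p(1)$.
\item[(2)] For $Y\in\frkJ(\QQ_p)$, the series $D_p(x)I_3(x,Y)$ is a polynomial of degree at most $m(Y)$.
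\end{itemize}
\end{corollary}

\begin{proof}
Put $P_r(x,Y)=I_r(x,Y)\prod_{i=1}^r(1-p^{3-4i}x)$, so that $P_0=1$ and $P_3=D_pI_3$. For $|y|=p^n>1$ we have
\[I_1(x,y)=\sum_{j\ge n}p^{-j}(x^j-x^{j-1})=\frac{p^{-n}x^{n-1}(x-1)}{1-p^{-1}x},\]
and the proposition becomes
\begin{equation}\label{eq.P}
P_r(x,Y'\bot y)=p^{(3-4r)n}x^{n-1}(x-1)\,P_{r-1}(p^{-4}x,Y').
\end{equation}

(1) The function $1-\bfe_p(a/p)$ on $\ZZ_p$ is supported on the units and has integral $1$. Thus \eqref{eq.schur} and a translation of $B$ give
\[I_r(x,0)-I_r(x,0\bot p^{-1})=I_{r-1}(x,0).\]
If $P_{r-1}(x,0)$ is a constant $C$, it follows from \eqref{eq.P} that
\[P_r(x,0)=(1-p^{3-4r}x)C+p^{3-4r}(x-1)C=(1-p^{3-4r})C.\]
By induction $P_3(x,0)=D_p(1)$. The volume in question is the constant term of $I_3(x,0)$.

(2) By (F1) and (F2) we may assume $Y=y_1\bot y_2\bot y_3$ with $|y_1|\le|y_2|\le|y_3|$. Remove the non-integral entries one at a time by \eqref{eq.P}. This produces polynomial factors of total degree $m(Y)$. The remaining entries are integral and may be replaced by $0$, so the last factor is constant by the proof of (1).
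\end{proof}

\begin{remark}
Corollary \ref{cor.degree} (1) is the known Igusa zeta function of the determinant (cf. \cite[Chapter 10]{Ig}). Sums like that of Corollary \ref{cor.gauss-sum} are treated for general prehomogeneous vector spaces and large $p$ in \cite{D-G} and \cite{C-H}.
\end{remark}

\section{Reduction of the series of the first kind to the second kind}\label{sec.first}

Throughout this section $\chi$ is a primitive character mod $N$. We use the following standard properties: $W(\bar\chi)\ne0$; $W(\bar\chi)\chi(b)=\sum_a\bar\chi(a)\bfe(ab/N)$ for all $b$; and for each $p\mid N$ there is a unit $u_p\equiv1$ mod $N/p$ with $\chi(u_p)\ne1$. The next lemma is classical.

\begin{lemma}\label{lem.jacobi}
If $\psi^3=\chi$, then $W(\bar\psi)^3=J(\bar\psi,\bar\psi,\bar\psi)W(\bar\chi)$.
\end{lemma}

\begin{proof}
The function $\varphi(a)=\sum_{a_1+a_2+a_3=a}\bar\psi(a_1a_2a_3)$ on $\ZZ/N\ZZ$ satisfies $\varphi(ua)=\bar\chi(u)\varphi(a)$ for units $u$. If $p\mid(a,N)$, then $u_pa=a$, so $\varphi(a)=0$. Hence $\varphi(a)=\varphi(1)\bar\chi(a)$ for all $a$. Multiply by $\bfe(a/N)$ and sum.
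\end{proof}

Put $h(T,\chi)=\sum_{g\in\calm'(\ZZ/N\ZZ)}\chi(\Tr(g\cdot T))$.

\begin{proposition}\label{prop.h}
For $T\in\frkJ(\ZZ)_{>0}$ we have
\[h(T,\chi)=d_N\sum_{\psi^3=\chi}J(\bar\psi,\bar\psi,\bar\psi)\,\psi(\det T).\]
\end{proposition}

\begin{proof}
Both sides factor over the primes dividing $N$, so let $N=p^n>1$. We regard $h$ as an $\calm'(\ZZ_p)$-invariant function on $\frkJ(\ZZ_p)$ which depends only on $T$ mod $N$.

Suppose $p\mid\det T$. By (F1) we may take $T=t_1\bot t_2\bot t_3$ with $p\mid t_3$. With $u=u_p$, the matrix $ut_1\bot ut_2\bot u^{-2}t_3$ is $\calm'(\ZZ_p)$-equivalent to $T$ by (F1), and it is congruent to $uT$ mod $N$. Hence $h(T,\chi)=\chi(u)h(T,\chi)$, and both sides of the assertion vanish.

Suppose $p\nmid\det T$. By (F1), every $S\in\frkJ(\ZZ/N\ZZ)$ with unit determinant is $\calm'(\ZZ/N\ZZ)$-equivalent to $1\bot1\bot\det S$. So the orbit of $T$ mod $N$ is $\{S\mid\det S=\det T\}$. The sets $\{S\mid \det S=b\}$ for the $\phi(N)$ units $b$ have equal size by (F2), and this size is $N^{27}D_p(1)/\phi(N)$ by Corollary \ref{cor.degree} (1). By (F3) the stabilizer of $T$ thus has order $N^{52}\gamma_p$. Let $a$ run over the units and $\psi$ over all characters mod $N$. Orthogonality and Corollary \ref{cor.gauss-sum} give
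\begin{align*}
W(\bar\chi)h(T,\chi)&=N^{52}\gamma_p\sum_a\bar\chi(a)\sum_{\det S=a^3\det T}\bfe(\Tr(S)/N)\\
&=\frac{N^{64}\gamma_p}{\phi(N)}\sum_a\bar\chi(a)\sum_\psi\psi(a^3\det T)W(\bar\psi)^3\\
&=d_N\sum_{\psi^3=\chi}\psi(\det T)W(\bar\psi)^3 .
\end{align*}
Lemma \ref{lem.jacobi} finishes the proof.
\end{proof}

\begin{theorem}\label{th.relation}
For every cusp form $F$ of level one,
\[K^{(1)}(s,F,\chi)=d_N\sum_{\psi^3=\chi}J(\bar\psi,\bar\psi,\bar\psi)\,K^{(2)}(s,F,\psi).\]
\end{theorem}

\begin{proof}
We regroup the sum as in \cite[Proposition 3.1]{K-M} and \cite[Section 4]{K-K}. Fix $T$, and let $g$ run over $\calm'(\ZZ)/\calm'(N;\ZZ)$, which is $\calm'(\ZZ/N\ZZ)$ by (F3). Since $\calm'(N;\ZZ)$ is normal, $\epsilon_N(g\cdot T)=\epsilon_N(T)$, and $g\cdot T$ meets each $\calm'(N;\ZZ)$-class in the $\calm'(\ZZ)$-class of $T$ exactly $\epsilon(T)/\epsilon_N(T)$ times. As $a_F$ and $\det$ are $\calm'(\ZZ)$-invariant, we get
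\[K^{(1)}(s,F,\chi)=\sum_{T\in\frkJ(\ZZ)_{>0}/\calm'(\ZZ)}\frac{h(T,\chi)a_F(T)}{\epsilon(T)(\det T)^s}.\]
Now insert Proposition \ref{prop.h}.
\end{proof}

\section{Euler factors of the series of the second kind of the Ikeda type lift}\label{sec.second}

We first recall the lift. For nonsingular $T\in\frkJ(\ZZ_p)$ put $v(T)=\ord_p(\det T)$. In the variable $u=p^{9-s}$, the local Siegel series of $T$ is the left side of
\begin{equation}\label{eq.siegel}
\sum_{Y\in\frkJ(\QQ_p)/\frkJ(\ZZ_p)}\bfe_p((T,Y))\,(p^{-9}u)^{m(Y)}=D_p(u)f_T^p(u),
\end{equation}
and this equation defines $f_T^p$. Only finitely many $Y$ contribute to each power of $u$. We have $f_T^p(0)=1$, and by (F2), $f_T^p$ depends only on the $\calm(\ZZ_p)$-orbit of $T$. By Karel \cite{Kar} (see also \cite[Section 6]{K-Y}), $f_T^p$ is a polynomial, and $\widetilde f_T^p(X)=X^{v(T)}f_T^p(X^{-2})$ satisfies
\begin{equation}\label{eq.symmetry}
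\widetilde f_T^p(X^{-1})=\widetilde f_T^p(X).
\end{equation}
In particular $\deg f_T^p\le v(T)$, and $f_T^p=1$ if $v(T)=0$.

Write the $p$-th Fourier coefficient of $f$ as $p^{k-9/2}(\alpha_p+\alpha_p^{-1})$, so that
\[L(s,\pi_f,\chi)=\prod_p(1-\alpha_p\chi(p)p^{-s})^{-1}(1-\alpha_p^{-1}\chi(p)p^{-s})^{-1}.\]
The lift $F_f$ of \cite{K-Y} is the cusp form with Fourier coefficients
\[a_{F_f}(T)=(\det T)^{k-9/2}\prod_p\widetilde f_T^p(\alpha_p).\]
By \eqref{eq.symmetry} they do not depend on the choice between $\alpha_p$ and $\alpha_p^{-1}$.

The genus $\calg(T)$ of $T\in\frkJ(\ZZ)_{>0}$ consists of the elements of $\frkJ(\ZZ)_{>0}$ which are $\calm'(\ZZ_p)$-equivalent to $T$ for all $p$. Let $\mu_p(T)$ be the volume of the orbit $\calm(\ZZ_p)\cdot T$ in $\frkJ(\ZZ_p)$. The mass formula of Katsurada, Kim and Yamauchi \cite[Theorem 3.8 and Proposition 6.7]{K-K-Y} states that
\begin{equation}\label{eq.mass}
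\sum_{T'\in\calg(T)/\calm'(\ZZ)}\frac1{\epsilon(T')}=c\,(\det T)^9\prod_p\frac{\mu_p(T)}{(1-p^{-1})\delta_p}.
\end{equation}
The $p$-th factor is by definition the inverse of their local density. We shall not need its value when $p\mid\det T$.

Define a formal power series in $t$ by
\[\mathcal H_p(X,t)=\int_{\frkJ(\ZZ_p)}\widetilde f_T^p(X)\,t^{v(T)}\,dT .\]
Its coefficients are Laurent polynomials in $X$, since by (F1) there are finitely many orbits with given $v(T)$. Its constant term is $D_p(1)$, by Corollary \ref{cor.degree} (1).

\begin{proposition}\label{prop.euler}
For every Dirichlet character $\chi$,
\[K^{(2)}(s,F_f,\chi)=c\,\zeta(2)\zeta(6)\zeta(8)\zeta(12)\prod_p\frac{\mathcal H_p(\alpha_p,\chi(p)p^{k+9/2-s})}{D_p(1)}.\]
\end{proposition}

\begin{proof}
The functions $\det$ and $a_{F_f}$ are constant on each genus. By \eqref{eq.mass}, the genus of $T$ contributes
\[c\prod_p\gamma_p^{-1}\cdot\chi(\det T)(\det T)^{k+9/2-s}\prod_p\frac{\mu_p(T)\widetilde f_T^p(\alpha_p)}{D_p(1)},\]
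where the factors with $p\nmid\det T$ in the last product equal $1$. Attach to a genus its family of nonsingular $\calm(\ZZ_p)$-orbits in $\frkJ(\ZZ_p)$, almost all of which have unit determinant. This family determines $\det T>0$, and hence the genus by (F1). Every such family occurs, since a diagonal matrix with positive integer entries realizes any given elementary divisors. Therefore the sum over genera is the product of the sums over local orbits.
\end{proof}

\begin{theorem}\label{th.local}
We have
\[\mathcal H_p(X,t)=\frac{D_p(1)}{D_p(Xt)\,D_p(X^{-1}t)}.\]
\end{theorem}

\begin{proof}
Put
\[G(x,u)=\int_{\frkJ(\ZZ_p)}f_T^p(u)\,x^{v(T)}\,dT\in\CC[u][[x]],\]
so that $\mathcal H_p(X,t)=G(Xt,X^{-2})$. Multiply \eqref{eq.siegel} by $x^{v(T)}$ and integrate coefficient by coefficient. We obtain, in $\CC[[x,u]]$,
\[D_p(x)\,G(x,u)=D_p(u)^{-1}\sum_{Y}(p^{-9}u)^{m(Y)}\,D_p(x)I_3(x,Y).\]
Every monomial $x^iu^j$ on the left has $j\le i$, because $\deg f_T^p\le v(T)$. Every monomial on the right has $i\le j$, by Corollary \ref{cor.degree} (2). So both sides equal $R(xu)$ for a power series $R$ in one variable, and
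\[\mathcal H_p(X,t)=R(X^{-1}t)/D_p(Xt).\]
By \eqref{eq.symmetry} this is invariant under $X\mapsto X^{-1}$, that is,
\[R(X^{-1}t)D_p(X^{-1}t)=R(Xt)D_p(Xt).\]
Comparing coefficients of $t^n$, we see that $RD_p$ is constant. The constant is $\mathcal H_p(X,0)=D_p(1)$.
\end{proof}

\section{Proof of Theorems \ref{th.second} and \ref{th.first}}\label{sec.proof}

By Theorem \ref{th.local}, the $p$-th Euler factor in Proposition \ref{prop.euler} is
\[\prod_{i=1}^3(1-\alpha_p\chi(p)p^{-s_i})^{-1}(1-\alpha_p^{-1}\chi(p)p^{-s_i})^{-1},\qquad s_i=s-k-9/2+4i-3.\]
This is the $p$-th factor of $\prod_{i}L(s_i,\pi_f,\chi)$, which proves Theorem \ref{th.second}. Substituting it, with $\psi$ in place of $\chi$, into Theorem \ref{th.relation} gives the formula of Theorem \ref{th.first}. If $u_0^3\equiv1$ mod $N$, then $\psi^3(u_0)=1$ for every $\psi$, so the sum is empty when $\chi(u_0)\ne1$. The expression by Gauss sums is Lemma \ref{lem.jacobi}. \qed

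\begin{thebibliography}{99}

\bibitem{C-K} Y. Choie and W. Kohnen, \emph{Special values of Koecher-Maass series of Siegel cusp forms}, Pacific J. Math. {\bf 198} (2001).

\bibitem{C-H} R. Cluckers and A. Herremans, \emph{The fundamental theorem of prehomogeneous vector spaces modulo $p^m$}, with an appendix by F. Sato, Bull. Soc. Math. France {\bf 135} (2007); arXiv:math/0408139.

\bibitem{D-G} J. Denef and A. Gyoja, \emph{Character sums associated to prehomogeneous vector spaces}, Compositio Math. {\bf 113} (1998).

\bibitem{F-K} J. Faraut and A. Kor\'anyi, \emph{Analysis on symmetric cones}, Oxford University Press, 1994.

\bibitem{Hi} J. Higashitani, \emph{On the periods of Ikeda-Yamana lift for the unitary group}, arXiv:2605.18294.

\bibitem{I-K} T. Ibukiyama and H. Katsurada, \emph{An explicit formula for the Koecher-Maass Dirichlet series for the Ikeda lifting}, Abh. Math. Sem. Univ. Hamburg {\bf 74} (2004).

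\bibitem{Ig} J. Igusa, \emph{An introduction to the theory of local zeta functions}, AMS/IP Stud. Adv. Math. {\bf 14}, 2000.

\bibitem{Ik} T. Ikeda, \emph{On the functional equation of the Siegel series}, J. Number Theory {\bf 172} (2017); arXiv:1506.01178.

\bibitem{Kar} M. L. Karel, \emph{Fourier coefficients of certain Eisenstein series}, Ann. of Math. {\bf 99} (1974).

\bibitem{Kat} H. Katsurada, \emph{Explicit formulas for the twisted Koecher-Maass series of the Duke-Imamoglu-Ikeda lift and their applications}, Math. Z. {\bf 276} (2014); arXiv:1310.1544.

\bibitem{K-K} H. Katsurada and H. H. Kim, \emph{Twisted Koecher-Maass series of the Ikeda type lift for the exceptional group of type $E_{7,3}$}, arXiv:2207.03089.

\bibitem{K-K-Y} H. Katsurada, H. H. Kim and T. Yamauchi, \emph{Period of the Ikeda type lift for $E_{7,3}$}, Math. Z. {\bf 302} (2022); arXiv:2011.00284.

\bibitem{K-M} H. Katsurada and Y. Mizuno, \emph{Linear dependence of certain $L$-values of half-integral weight modular forms}, J. London Math. Soc. {\bf 85} (2012).

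\bibitem{K-Y} H. H. Kim and T. Yamauchi, \emph{Cusp forms on the exceptional group of type $E_7$}, Compositio Math. {\bf 152} (2016); arXiv:1412.5549.

\end{thebibliography}

\end{document}
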